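\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\tS}{\widetilde S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Weil--Petersson Hessian of distance and energy]{The Weil--Petersson Hessian of Distance and Energy, and Sharp Convexity on Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
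We give a formula for the Weil--Petersson Hessian of the energy of a harmonic map into a varying hyperbolic surface, and of the distance between two moving points of the surface. It extends Wolf's formula for closed geodesics, and it writes his Green's function term pointwise as a sum of squares plus a second derivative. We deduce that, for the energy $E$ of harmonic maps from any closed manifold, $E^{1/4}$ is strictly convex and $-E^{-1/2}$ is plurisubharmonic. The earlier results concerned $E^{5/6}$ and $\log E$. Both of our exponents are optimal for every domain and every nontrivial homotopy class. The corresponding sharp statements hold for $p$-energies of manifolds and graphs, for all $1\le p\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the global Weil--Petersson geometry of Teichm\"uller space is derived from the convexity of the length $\ell$ of a closed geodesic, discovered by Wolpert \cite{Wlp87}. Wolf \cite{Wolf} explained this convexity by a formula for the Hessian with two positive terms. Wolpert \cite[Corollary 3.4]{Wlp08} found its sharp form,
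\begin{equation}\label{wolpert}
2\ell\,\Hess\ell(\mu,\mu)\ge d\ell(\mu)^2+3\,d\ell(i\mu)^2,
\end{equation}
which shows that $\ell^{1/2}$ is convex. Wolpert's argument, and Wolf's proof that $\ell^{1/2}$ is convex, use Fourier series on the annular cover of the geodesic. Less has been known for objects that have no such cover.

The main example is the energy $E$ of harmonic maps from a fixed domain. Its convexity is due to Tromba \cite{Tro} for harmonic diffeomorphisms, to Yamada \cite{Yam99} for general domains, and to Kajigaya and Tanaka \cite{KT} for graphs. Kim, Wan and Zhang \cite{KWZ} corrected Yamada's proof and showed that $E^{5/6}$ is convex and that $\log E$ is strictly plurisubharmonic. We know of no stronger result; see \cite{KWZ26} for a recent discussion. In this paper we refine Wolf's formula so that the sharp constants appear pointwise, and we use it to prove \eqref{wolpert} for all of these functionals.

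Let $S$ be a closed oriented surface of genus at least two, with universal cover $\tS$ and Teichm\"uller space $\T$. Geodesics, Hessians and convexity on $\T$ refer to the Weil--Petersson metric. A tangent vector at the hyperbolic metric $g$ is written $\mu=\bar\Phi/g$, with $\Phi$ a holomorphic quadratic differential. We set
\[
\rho=\frac{|\Phi|^2}{g^2},\qquad u=-2(\Delta-2)^{-1}\rho,\qquad \ip{Av}{w}=\re\Phi(v,w).
\]
Thus $A$ is a symmetric traceless endomorphism of $TS$ with $A^2=\rho\,\mathrm{Id}$. We represent a path $\Gamma(t)$ in $\T$ by a \emph{horizontal} family of hyperbolic metrics, meaning that $\dot g_t=2\re\Phi_t$. Wolf's formula for a closed geodesic $\gamma$, along a geodesic $\Gamma$, reads
\begin{equation}\label{wolf}
\ddot\ell=\int_\gamma \bigl(u+U'^2+U^2\bigr)\,ds,\qquad\text{where } U''-U=\im\Phi(\gamma',\gamma').
\end{equation}

\subsection{Statement of the formula}

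Given a unit tangent vector $v$, identify $\tS$ with the Poincar\'e disk, preserving orientation, so that a lift of $v$ becomes $\frac12\partial_x$ at the origin. Define functions $m_n$ on the unit tangent bundle $T^1S$ by
\begin{equation}\label{mn}
\Phi=4\varphi(z)\,dz^2,\qquad \varphi(z)=\sum_{n\ge0}\binom{n+3}{3}^{1/2}m_n(v)\,z^n .
\end{equation}
In particular $m_0(v)=\Phi(v,v)$ and $|m_0|^2=\rho$. A prime denotes differentiation along the geodesic flow. Put
\begin{equation}\label{R}
R(v)=\sum_{n\ge0}w_n\,|m_n'(v)|^2,\qquad w_n=\frac23\int_0^1\frac{r^n(1-r)^3}{1+r}\,dr>0 .
\end{equation}

\begin{thm}\label{thm:formula}
\textup{(a)} There is a smooth function $P$ on $S$ such that, for every unit vector $v$,
\begin{equation}\label{key}
u=\tfrac12\rho+R(v)+\Hess P(v,v).
\end{equation}
Hence $R$ extends to a smooth quadratic form on $TS$. It is positive definite if $\Phi\ne0$.

\textup{(b)} Let $\Gamma$ be a Weil--Petersson geodesic and $M$ a closed Riemannian manifold. Let $f_t\colon M\to(S,g_t)$ be a smooth family of harmonic maps, with variation field $V=\partial_tf_t$ and energy $E=\frac12\int_M|df_t|^2$. Then, for a local orthonormal frame $e_j$ of $M$ and $T_j=df(e_j)$,
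\begin{equation}\label{energy}
\ddot E=\int_M\sum_j\Bigl\{\tfrac12\rho\,|T_j|^2+R(T_j)+|\nabla_{e_j}V+AT_j|^2+|V\wedge T_j|^2\Bigr\}.
\end{equation}
\end{thm}

Theorem~\ref{thm:distance} is the companion formula for the distance between two points moving in any manner. For a closed geodesic it becomes
\begin{equation}\label{closed}
\ddot\ell=\int_\gamma\Bigl(\tfrac12\rho+\sum_{n\ge0}w_n|m_n'|^2+U'^2+U^2\Bigr)ds,
\end{equation}
which is \eqref{wolf} with the Green's operator replaced by derivatives of $\Phi$ at points of $\gamma$.

\subsection{Applications and extensions}

The first consequence compares the surfaces along a geodesic with those at its ends. Write $d_t$ for the distance on $\tS$ defined by $g_t$.

\begin{thm}\label{thm:interp}
Let $\Gamma\colon[0,1]\to\T$ be a Weil--Petersson geodesic and let $t,\theta\in(0,1)$. There is a $\pi_1(S)$-equivariant map $I\colon\tS\times\tS\to\tS$ with
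\begin{equation}\label{interp}
d_t\bigl(I(x_0,x_1),I(y_0,y_1)\bigr)\le\frac{(1-t)^2}{1-\theta}\,d_0(x_0,y_0)+\frac{t^2}{\theta}\,d_1(x_1,y_1).
\end{equation}
\end{thm}

A statement of this kind passes to infima without any need for minimizers to exist or be regular. Let a group $G$ act on a set $Y$, and let $\chi\colon G\to\pi_1(S)$ be a homomorphism. Let $\cN$ be a $[0,\infty]$-valued function of $G$-invariant pseudometrics on $Y$ such that, for $c_0,c_1>0$,
\begin{equation}\label{axiom}
\delta\le c_0\delta_0+c_1\delta_1\quad\Longrightarrow\quad\cN(\delta)\le c_0\,\cN(\delta_0)+c_1\,\cN(\delta_1).
\end{equation}
For $X=[g]\in\T$ let $\cL(X)$ be the infimum of $\cN(f^*d_g)$ over the $\chi$-equivariant maps $f\colon Y\to\tS$. If $\cL$ is finite and positive, we call it a \emph{generalized length}. The following are examples, for each $1\le p\le\infty$ and each nontrivial homotopy class of maps $f$ to $S$:
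\begin{enumerate}
\item the length of a closed geodesic;
\item the infimum of a weighted $\ell^p$ norm of the edge lengths of a finite connected graph;
\item $\inf\|df\|_{L^p(M)}$, for a closed connected Riemannian manifold $M$. For $p=2$ this is $\sqrt{2E}$.
\end{enumerate}
Each of these also satisfies
\begin{equation}\label{dominates}
\cL\ge c_0\,\ell_\beta\qquad\text{for some essential closed curve $\beta$ and some $c_0>0$.}
\end{equation}

Let $\epsilon(X)$ be the minimum of $R(v)$ over unit vectors $v$ and over $\Phi$ of unit Weil--Petersson norm. It is positive by Theorem~\ref{thm:formula}(a) and compactness.

\begin{thm}\label{thm:convex}
Every generalized length satisfies, at each $X\in\T$,
\begin{equation}\label{main}
2\cL\,\Hess\cL(\mu,\mu)\ge d\cL(\mu)^2+3\,d\cL(i\mu)^2+2\epsilon(X)\,\cL^2\|\mu\|^2 .
\end{equation}
Moreover $\cL^{1/2}$ is strictly convex and $-1/\cL$ is plurisubharmonic.
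\end{thm}

Where $\cL$ is not $C^2$, inequality \eqref{main} is meant in the viscosity sense. That is, it holds at $X$ for every \emph{upper test function}: a $C^2$ function that is at least $\cL$ near $X$ and equals $\cL$ at $X$.

One might expect better exponents for domains of higher dimension, or for maps that fill the surface. This never happens.

\begin{thm}\label{thm:sharp}
Let $\cL$ be any generalized length satisfying \eqref{dominates}, and let $c>0$. Then $\cL^c$ is convex if and only if $c\ge\frac12$, and $-\cL^{-c}$ is plurisubharmonic if and only if $c\le1$. The constant $3$ in \eqref{main} cannot be increased for $\cL$.

In particular, for every closed connected $M$ and every nontrivial homotopy class of maps $M\to S$, the function $E^c$ is convex exactly when $c\ge\frac14$, and $-E^{-c}$ is plurisubharmonic exactly when $c\le\frac12$.
\end{thm}

We also improve Wolf's pointwise bound $u\ge\frac13\rho$ \cite[Lemma 5.1]{Wolf} to $u\ge\frac49\rho$, and we extend to energies Wolpert's comparison of the Hessians in the directions $\mu$ and $i\mu$. For surfaces with cusps we prove Theorem~\ref{thm:interp} and the convexity of $\cL^{1/2}$; the other statements are proved only for closed surfaces.

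\subsection{Organization of the paper}

Part 1 derives the formulas. Section~\ref{sec:speed} computes the second variation of the speed of a curve. Section~\ref{sec:green} proves \eqref{key}, which is the main new ingredient, and Section~\ref{sec:formulas} combines the two. Part 2 contains the applications. Theorems~\ref{thm:interp}, \ref{thm:convex} and \ref{thm:sharp} are proved in Sections~\ref{sec:interp}, \ref{sec:convex} and \ref{sec:sharp}, and Section~\ref{sec:cusps} treats cusps.

\part{A formula for the Hessian of distance and energy}

We use the Riemannian description of $\T$; see \cite{FT,Yam99}. The tensors $\re\Phi$ are the symmetric $2$-tensors with zero trace and divergence, and their covariant derivatives are totally symmetric. Give the space of hyperbolic metrics the $L^2$ metric. Up to a constant factor, its projection to $\T$ is a Riemannian submersion whose horizontal vectors are these tensors. Every smooth path in $\T$ has a smooth horizontal lift.

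\section{Second variation of the metric and of the speed of a curve}\label{sec:speed}

The computations of this section follow the scheme of \cite{Yam99,Wolf,KWZ}. We carry them out because we need the exact gauge term, and paths $\Gamma$ that are not geodesics.

\begin{lem}\label{lem:gddot}
Let $g_t$ be a horizontal lift of a smooth path $\Gamma$, and write $\nabla_{\dot\Gamma}\dot\Gamma=\bar\Psi/g$. Then
\begin{equation}\label{gddot}
\tfrac12\ddot g=(\rho+u)\,g-\Hess u+\re\Psi .
\end{equation}
\end{lem}

\begin{proof}
Put $h=\dot g$, so that $|h|^2=8\rho$. Differentiating $\tr_gh=0$ gives $\tr\ddot g=8\rho$. Since $\nabla h$ is totally symmetric, the Christoffel symbols have derivative $\frac12\nabla_ih^l_j$. Differentiating $\dv_gh=0$ therefore gives
\[
(\dv\ddot g)_k=h^{ij}\nabla_ih_{jk}+\tfrac12h^{il}\nabla_kh_{il}=\tfrac34\partial_k|h|^2=6\,\partial_k\rho .
\]
Now $\Delta u=2u-2\rho$ and $\dv\Hess u=d\Delta u-du$. So the tensor $H=2(\rho+u)g-2\Hess u$ also has trace $8\rho$ and divergence $6\,d\rho$. Thus $\ddot g-H$ is horizontal. As $H$ is $L^2$-orthogonal to the horizontal space, $\ddot g-H$ is the horizontal projection of $\ddot g$.

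The $L^2$ covariant acceleration of $g_t$ in the space of all metrics differs from $\ddot g$ by a combination of $hg^{-1}h$, $(\tr h)h$ and $|h|^2g$. All three are pointwise multiples of $g$. Hence $\ddot g-H$ is also the horizontal projection of this acceleration, which is $2\re\Psi$.
\end{proof}

Next let $f(t,s)$ be any family of curves, with $T=\partial_sf$ and $V=\partial_tf$. Fix a time, and use the metric and connection of that time. Then
\begin{align}
\tfrac12\partial_t\,g_t(T,T)&=\ip{\nabla_sV+AT}{T},\label{first}\\
\tfrac12\partial_t^2\,g_t(T,T)&=\tfrac12\ddot g(T,T)+2\ip{(\nabla_VA)T}{T}+4\ip{AT}{\nabla_sV}\notag\\
&\qquad+|\nabla_sV|^2+|V\wedge T|^2+\ip{\nabla_s\nabla_tV}{T},\notag
\end{align}
where $|V\wedge T|^2$ is the curvature term. By the symmetry of $\nabla A$,
\[
\ip{(\nabla_VA)T}{T}=\ip{(\nabla_TA)V}{T}=\ip{\nabla_s(AV)}{T}-\ip{AT}{\nabla_sV}.
\]
We insert this and \eqref{gddot}, and complete the square using $|AT|^2=\rho|T|^2$:
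\begin{align}\label{second}
\tfrac12\partial_t^2\,g_t(T,T)&=u\,|T|^2+|\nabla_sV+AT|^2+|V\wedge T|^2+\re\Psi(T,T)\\
&\qquad+\ip{\nabla_s(\nabla_tV+2AV-\grad u)}{T}.\notag
\end{align}
It remains to analyze the function $u$.

\section{The Green's function term as a sum of squares}\label{sec:green}

\subsection{Taylor coefficients along the geodesic flow}

Flowing $v$ for time $s$ replaces $\Phi$ in \eqref{mn} by its pullback under $z\mapsto(z+\tau)/(1+\tau z)$, where $\tau=\tanh(s/2)$. The derivative of $\varphi$ along the flow is therefore
\begin{equation}\label{generator}
\tfrac12\bigl((1-z^2)\,\partial_z\varphi-4z\varphi\bigr).
\end{equation}
Comparing coefficients, we find
\begin{equation}\label{ladder}
m_n'=\tfrac12(\alpha_{n+1}m_{n+1}-\alpha_nm_{n-1}),\qquad\alpha_n=\sqrt{n(n+3)} .
\end{equation}
Terms with a negative index are zero throughout. These are the classical ladder relations of a discrete series representation of $\mathrm{SL}_2(\mathbb R)$ \cite{Bar}.

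Rotating $v$ changes only the phase of $m_n$, so $q_n=|m_n|^2$ is a function on $S$. By Parseval's identity, the mean of $\rho$ over the circle $|z|^2=y$ is
\begin{equation}\label{mean}
\bar\rho(y)=(1-y)^4\sum_{n\ge0}\binom{n+3}{3}q_n\,y^n .
\end{equation}

\subsection{A series for $u$}

\begin{prop}\label{prop:u}
We have $\displaystyle u=\frac43\sum_{n\ge0}\frac{q_n}{(n+1)(n+3)}$. In particular $u\ge\frac49\rho$.
\end{prop}

\begin{proof}
On bounded functions on the hyperbolic plane, $-2(\Delta-2)^{-1}$ has kernel $\frac1\pi Q_1(\cosh d)$, where $Q_1(x)=\frac x2\log\frac{x+1}{x-1}-1$ is the Legendre function; see \cite{Fay}. In the variable $y=|z|^2$ we have $\cosh d=\frac{1+y}{1-y}$, and the radial area element is $4\pi(1-y)^{-2}dy$. Hence
\[
u=\int_0^1\bigl[-2(1-y^2)\log y-4(1-y)^2\bigr]\frac{\bar\rho(y)}{(1-y)^4}\,dy .
\]
The bracket is positive, and its integral against $y^n$ is
\[
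\frac2{(n+1)^2}-\frac2{(n+3)^2}-\frac8{(n+1)(n+2)(n+3)}=\frac8{(n+1)^2(n+2)(n+3)^2}.
\]
Now substitute \eqref{mean} and integrate term by term.
\end{proof}

On the disk, $u=\frac49\rho$ at the origin when $\Phi=dz^2$. So the coefficient $\frac12$ in \eqref{key} cannot be reached without the term involving $P$.

\subsection{The potential $P$}

Proposition~\ref{prop:u} shows that $q_n=O(n^2)$ uniformly on $S$. For $0<r<1$ we may therefore define
\[
N_r=\sum_{n\ge0}r^nq_n,
\]
and by \eqref{ladder} we may differentiate this series term by term along geodesics. We set
\begin{equation}\label{P}
P=\frac23\int_0^1\frac{r(1-r)}{1+r}\,N_r\,dr .
\end{equation}

\begin{lem}\label{lem:smooth}
The function $P$ is smooth, and \eqref{P} may be differentiated under the integral sign. If $(g,\Phi)$ varies in a smooth family, then $P$ and its derivatives on $S$ are jointly continuous in the point and the parameter.
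\end{lem}

\begin{proof}
Since $3\binom{n+3}3\int_0^ry^n(r-y)^2\,dy=r^{n+3}$, formula \eqref{mean} gives
\[
N_r=\int_0^r\frac{3(r-y)^2}{r^3(1-y)^4}\,\bar\rho(y)\,dy .
\]
The kernel is positive. Expanding $(1-y)^{-4}=\sum\binom{n+3}3y^n$ shows that its mass is $(1-r)^{-1}$. Averaging over circles of a given radius commutes with $\Delta$, so
\[
(1-r)\,\|\Delta^kN_r\|_\infty\le\|\Delta^k\rho\|_\infty\qquad(k\ge0).
\]
By elliptic estimates, $(1-r)N_r$ is bounded in every $C^k(S)$, uniformly in $r$ and locally uniformly in the parameter. This proves the first two assertions. For each $r$, the function $N_r$ is continuous in the point and the parameter, and so is $P$ by dominated convergence. The uniform $C^k$ bounds then give continuity of its derivatives.
\end{proof}

\begin{lem}\label{lem:Nr}
For $0<r<1$,
\begin{equation}\label{Nr}
rN_r''+(1-r)^2\sum_{n\ge0}r^n|m_n'|^2=\frac{1-r^2}{4}\sum_{n\ge0}\bigl(\alpha_n^2r^{n-1}-\alpha_{n+1}^2r^{n+1}\bigr)q_n .
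\end{equation}
\end{lem}

\begin{proof}
By \eqref{ladder},
\[
q_n''=2|m_n'|^2+\re\bigl(\alpha_{n+1}\bar m_n\,m_{n+1}'\bigr)-\re\bigl(\alpha_n\bar m_n\,m_{n-1}'\bigr).
\]
If $\xi,\eta\in\mathbb C$ and $\zeta=\frac12(\eta-\xi)$, then
\[
\re(\bar\xi\zeta)=\tfrac14(|\eta|^2-|\xi|^2)-|\zeta|^2,\qquad \re(\bar\eta\zeta)=\tfrac14(|\eta|^2-|\xi|^2)+|\zeta|^2 .
\]
Apply the first identity to the relation \eqref{ladder} for $\zeta=m_{n+1}'$, and the second to that for $\zeta=m_{n-1}'$. The result is
\begin{multline*}
q_n''+|m_{n+1}'|^2-2|m_n'|^2+|m_{n-1}'|^2\\
=\tfrac14\bigl(\alpha_{n+2}^2q_{n+2}-(\alpha_{n+1}^2+\alpha_n^2)q_n+\alpha_{n-1}^2q_{n-2}\bigr).
\end{multline*}
This also holds for $n=-1$, where it says $|m_0'|^2=\frac14\alpha_1^2q_1$. Multiply by $r^{n+1}$ and sum over $n\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}\textup{(a)}]
Multiply \eqref{Nr} by $\frac23\frac{1-r}{1+r}$ and integrate over $(0,1)$. By Lemma~\ref{lem:smooth} and monotone convergence, the left side becomes $\Hess P(v,v)+R(v)$.

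On the right side, write
\[
\alpha_n^2r^{n-1}-\alpha_{n+1}^2r^{n+1}=\alpha_n^2r^{n-1}(1-r^2)-(2n+4)r^{n+1}.
\]
Each of these two terms has constant sign, and has integral $O(n^{-2})$ against $(1-r)^2$. Since $\sum q_n/(n+1)^2<\infty$ by Proposition~\ref{prop:u}, we may integrate term by term. For $n\ge1$ the coefficient of $q_n$ is
\begin{align*}
\frac16\int_0^1(1-r)^2\bigl(\alpha_n^2r^{n-1}-\alpha_{n+1}^2r^{n+1}\bigr)dr
&=\frac{1}{3(n+2)}\Bigl(\frac{n+3}{n+1}-\frac{n+1}{n+3}\Bigr)\\
&=\frac4{3(n+1)(n+3)} .
\end{align*}
For $n=0$ the first term is absent because $\alpha_0=0$, and the coefficient is $-\frac1{18}=\frac49-\frac12$. By Proposition~\ref{prop:u} the right side is $u-\frac12\rho$. This proves \eqref{key}.

Suppose that $R(v)=0$. Then every $m_n'(v)$ vanishes, so \eqref{generator} vanishes, and $\varphi=C(1-z^2)^{-2}$. If $C\ne0$, then $\rho=|C|^2(1-|z|^2)^4|1-z^2|^{-4}$ attains its maximum exactly on the real diameter. That geodesic would be invariant under $\pi_1(S)$, which is impossible. Hence $\Phi=0$.
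\end{proof}

\section{Second variation of energy and of distance}\label{sec:formulas}

For a path $x(t)$ in $S$ or $\tS$, define the \emph{corrected acceleration}
\[
\cA(x)=\nabla_t\dot x+2A\dot x+\grad(P-u),
\]
where each object at time $t$ is computed from $(g_t,\Phi_t)$. Substituting \eqref{key} into \eqref{second}, we obtain
\begin{align}\label{master}
\tfrac12\partial_t^2\,g_t(T,T)&=\tfrac12\rho\,|T|^2+R(T)+|\nabla_sV+AT|^2+|V\wedge T|^2\\
&\qquad+\re\Psi(T,T)+\ip{\nabla_s\cA}{T},\notag
\end{align}
in which $\cA$ is the corrected acceleration of $t\mapsto f(t,s)$.

\subsection{Harmonic maps}

\begin{proof}[Proof of Theorem~\ref{thm:formula}\textup{(b)}]
Here $\Psi=0$. Sum \eqref{master} over the frame $e_j$ and integrate over $M$. Since $f$ is harmonic, $\int_M\ip{\nabla W}{df}=0$ for every vector field $W$ along $f$. So the last term drops out, leaving \eqref{energy}.
\end{proof}

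\begin{remark}
In the smooth case the exponent $\frac14$ can be read off at once. By \eqref{first} and harmonicity,
\[
\dot E=\int_M\ip{\nabla V+A\,df}{df}=\int_M\ip{A\,df}{df}.
\]
So $\int|\nabla V+A\,df|^2$ and $\int\rho|df|^2$ are both at least $\dot E^2/2E$, and \eqref{energy} gives $E\ddot E\ge\frac34\dot E^2$. Using only a pointwise bound $u\ge k\rho$ in \eqref{second} would give the exponent $(1-k)/2$. This is $\frac13$ for Wolf's constant and $\frac5{18}$ for that of Proposition~\ref{prop:u}.
\end{remark}

We also get an upper bound. For closed geodesics, the resulting comparison of the directions $\mu$ and $i\mu$ is due to Wolpert \cite{Wlp08}.

\begin{cor}
In the setting of Theorem~\ref{thm:formula}\textup{(b)}, put $B=\int_Mu\,|df|^2$. Then $B\le\ddot E\le3B$. Hence $\Hess E(i\mu,i\mu)\le3\Hess E(\mu,\mu)$ whenever the harmonic map varies smoothly with the target.
\end{cor}

\begin{proof}
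Integrating \eqref{second} gives $\ddot E\ge B$. Harmonic maps into $S$ minimize energy, so $E(t)$ is at most the $g_t$-energy of $f_0$, with equality at $t=0$. Formula \eqref{second} with $V=0$ then gives $\ddot E\le B+\int\rho|df|^2$. Finally $\int\rho|df|^2\le2B$ by \eqref{key} and harmonicity. The last claim follows because $B$ is the same for $\mu$ and $i\mu$.
\end{proof}

\subsection{Arcs with moving endpoints}

Let $J$ be the rotation of $TS$ by $\pi/2$. Let $x(t),y(t)$ be $C^2$ paths in $\tS$, and put $d(t)=d_t(x(t),y(t))$. At a time when $d>0$, let $\gamma$ be the geodesic from $x$ to $y$, with unit tangent $T$. Let $V$ be the variation field of the $g_t$-geodesics from $x(t)$ to $y(t)$. Put $\nu=\ip V{JT}$ and $m=\Phi(T,T)$. Square brackets denote the value at $y$ minus the value at $x$.

\begin{thm}\label{thm:distance}
Along any smooth path $\Gamma$ with acceleration $\bar\Psi/g$,
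\begin{align*}
\dot d&=\int_\gamma\re m\,ds+[\ip VT],\\
\ddot d&=\int_\gamma\Bigl\{\tfrac12|m|^2+R(T)+(\nu'-\im m)^2+\nu^2+\re\Psi(T,T)\Bigr\}ds+[\ip{\cA}T].
\end{align*}
\end{thm}

\begin{proof}
We have $d=\int\sqrt F\,ds$, where $F=g_t(T,T)$ equals $1$ at the given time. The first formula is the integral of \eqref{first}. For the second, use $\partial_t^2\sqrt F=\frac12\ddot F-(\frac12\dot F)^2$. By \eqref{first}, the subtraction removes the tangential component of $\nabla_sV+AT$ from \eqref{master}. The normal component is $\nu'+\re\Phi(T,JT)=\nu'-\im m$. Also $|V\wedge T|=|\nu|$ and $\ip{\nabla_s\cA}T=\ip{\cA}T'$.
\end{proof}

The same computation applies to any variation of a closed geodesic, with no boundary terms. The variation through $g_t$-geodesics minimizes length, so its $\nu$ minimizes $\int(\nu'-\im m)^2+\nu^2$. Thus $U=\nu'-\im m$ satisfies $U'=\nu$ and $U''-U=\im m$. When $\Psi=0$ this gives \eqref{closed}, and then \eqref{key} returns Wolf's formula \eqref{wolf}.

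\part{Applications and extensions of the formula}

\section{Interpolation along a Weil--Petersson geodesic}\label{sec:interp}

On a fixed hyperbolic plane the distance between two geodesics is convex, which is the classical reason that energy is convex under geodesic homotopy. We look for paths with a similar property in the varying metrics $g_t$. Theorem~\ref{thm:distance} suggests prescribing $\cA$ so as to absorb the boundary terms.

To capture the term $d\cL(i\mu)^2$ in \eqref{main}, we allow $\Gamma$ to turn in its complex tangent line:
\begin{equation}\label{magnetic}
\nabla_{\dot\Gamma}\dot\Gamma=ib\,\dot\Gamma,\qquad b\in\mathbb R\text{ constant}.
\end{equation}
Such a path has constant speed, and $\Psi=-ib\,\Phi$.

\begin{prop}\label{prop:paths}
Let $\Gamma\colon[t_0,t_1]\to\T$ satisfy \eqref{magnetic}. Let $a(t)$ be a positive smooth function such that, at each time,
\begin{equation}\label{weight}
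\frac{\ddot a}a+\frac{b^2}6\le\min_{|v|=1}R(v).
\end{equation}
Put $\kappa=\dot a/a$, and consider on $\tS$ the equation
\begin{equation}\label{ode}
\cA(x)=2\kappa\,\dot x+\tfrac{2b}3\,J\dot x .
\end{equation}
\begin{enumerate}
\item For any two solutions $x,y$, the function $d_t(x(t),y(t))/a(t)$ is convex.
\item For any $x_0,x_1\in\tS$ there is exactly one solution with $x(t_0)=x_0$ and $x(t_1)=x_1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smooth}, the coefficients of \eqref{ode} and their space derivatives are continuous. So the initial value problem has a unique $C^2$ solution, depending continuously on the data. The equation expresses $\nabla_t\dot x$ as an affine function of $\dot x$ with bounded coefficients, whence $\bigl|\frac d{dt}|\dot x|^2\bigr|\le C(1+|\dot x|^2)$. The metrics $g_t$ are complete and uniformly equivalent, so solutions exist on all of $[t_0,t_1]$.

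(1) Suppose first that $d>0$. Equation \eqref{ode} at the two ends gives
\[
[\ip{\cA}T]=2\kappa[\ip VT]-\tfrac{2b}3\int_\gamma\nu'\,ds .
\]
Also $\re\Psi(T,T)=b\im m$. We insert Theorem~\ref{thm:distance} into
\[
a\,\frac{d^2}{dt^2}\Bigl(\frac da\Bigr)=\ddot d-2\kappa\dot d+\Bigl(2\kappa^2-\frac{\ddot a}a\Bigr)d .
\]
The terms $[\ip VT]$ cancel. Write $b\im m-\frac{2b}3\nu'=\frac b3\im m-\frac{2b}3(\nu'-\im m)$ and complete the squares. We obtain
\begin{align*}
a\,\frac{d^2}{dt^2}\Bigl(\frac da\Bigr)
&=\int_\gamma\Bigl\{\tfrac12\bigl|m-2\kappa+\tfrac{ib}3\bigr|^2+\bigl(\nu'-\im m-\tfrac b3\bigr)^2+\nu^2\Bigr\}ds\\
&\qquad+\int_\gamma\Bigl\{R(T)-\frac{b^2}6-\frac{\ddot a}a\Bigr\}ds,
\end{align*}
which is nonnegative by \eqref{weight}. Thus the nonnegative continuous function $d/a$ is locally convex where it is positive. If it exceeded one of its chords, it would be positive at the first point of maximal excess, and could not be convex near that point. Hence it is convex.

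(2) Let $x_v$ be the solution with $x_v(t_0)=x_0$ and $\dot x_v(t_0)=v$. The function $d_t(x_v(t),x_w(t))/a(t)$ vanishes at $t_0$, and has right derivative $|v-w|/a(t_0)$ there. By (1),
\[
d_{t_1}\bigl(x_v(t_1),x_w(t_1)\bigr)\ge\frac{a(t_1)}{a(t_0)}\,(t_1-t_0)\,|v-w| .
\]
So $v\mapsto x_v(t_1)$ is a continuous, injective, proper map from $T_{x_0}\tS$ to $\tS$. Its image is closed, and it is open by invariance of domain. The map is therefore bijective.
\end{proof}

The equation \eqref{ode} is invariant under $\pi_1(S)$. By uniqueness, the solution in (2) depends equivariantly on $(x_0,x_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Take $b=0$, and let $a$ be affine with $a(0)=(1-\theta)/(1-t)$ and $a(1)=\theta/t$. Then $a(t)=1$, and \eqref{weight} holds because $R\ge0$. Let $I(x_0,x_1)$ be the value at time $t$ of the solution joining $x_0$ to $x_1$. Inequality \eqref{interp} is the convexity in Proposition~\ref{prop:paths}(1).
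\end{proof}

\section{Convexity for generalized lengths}\label{sec:convex}

\subsection{Notation and examples}

If there is a $K$-Lipschitz map $X\to X'$ homotopic to the identity, then \eqref{axiom} gives
\begin{equation}\label{lip}
\cL(X')\le K\,\cL(X).
\end{equation}
Hence $\cL$ is identically $0$, identically $\infty$, or positive and continuous.

We check the examples of the introduction. For (1), take $G=Y=\mathbb Z$ and $\cN(\delta)=\delta(0,1)$. For (2), let $Y$ be the vertex set of the universal cover of the graph. Let $\cN(\delta)$ be the $\ell^p$ norm, with the given positive weights, of the $\delta$-lengths of one lift of each edge. In both cases \eqref{axiom} and \eqref{dominates} are clear.

For (3), take $Y=\widetilde M$, and fix a measurable orthonormal frame $e_j$ on $M$. Put $\cN(\delta)=\infty$ unless $\delta$ is bounded by a multiple of the Riemannian distance. Otherwise put
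\[
\cN(\delta)=\Bigl\|\Bigl(\sum_j\delta_j^2\Bigr)^{1/2}\Bigr\|_{L^p(M)},\qquad
\delta_j(x)=\limsup_{s\downarrow0}\frac{\delta(x,\exp_xse_j)}s .
\]
Minkowski's inequality gives \eqref{axiom}. For Lipschitz $f$, Rademacher's theorem gives $\cN(f^*d_g)=\|df\|_{L^p}$. To see \eqref{dominates}, choose an immersed loop in $M$ with essential image $\beta$, traversed twice if it reverses orientation. Extend it to a local diffeomorphism from the product of a circle and a small closed ball into $M$. Each circle of the product is mapped by $f$ to a curve of length at least $\ell_\beta$. Fubini's theorem and H\"older's inequality give \eqref{dominates}.

\subsection{Proof of Theorem~\ref{thm:convex}}

We first show that, under the hypotheses of Proposition~\ref{prop:paths},
\begin{equation}\label{quotient}
t\longmapsto\cL(\Gamma(t))/a(t)\quad\text{is convex.}
\end{equation}
Let $f_0,f_1\colon Y\to\tS$ be equivariant, and let $t=(1-\sigma)t_0+\sigma t_1$ with $0<\sigma<1$. Define $f(y)$ as the value at time $t$ of the solution of \eqref{ode} from $f_0(y)$ to $f_1(y)$. Then $f$ is equivariant and
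\[
\frac{f^*d_t}{a(t)}\le(1-\sigma)\frac{f_0^*d_{t_0}}{a(t_0)}+\sigma\,\frac{f_1^*d_{t_1}}{a(t_1)} .
\]
Apply \eqref{axiom} and take the infimum over $f_0$ and $f_1$. The same argument works on every subinterval, which proves \eqref{quotient}.

Now fix $X$, a unit tangent vector $\mu$ at $X$, and $b\in\mathbb R$. Let $\Gamma$ solve \eqref{magnetic} with $\dot\Gamma(0)=\mu$. Let $\psi(t)$ be an upper test function for $\cL\circ\Gamma$ at $0$. Given $\epsilon'<\epsilon(X)$, choose $a$ with
\[
a(0)=1,\qquad\dot a(0)=\frac{\dot\psi(0)}{2\psi(0)},\qquad\ddot a=\Bigl(\epsilon'-\frac{b^2}6\Bigr)a .
\]
By \eqref{key} and Lemma~\ref{lem:smooth}, $R$ varies continuously with $t$. So on a short interval about $0$ we have $a>0$ and \eqref{weight}. By \eqref{quotient}, $\psi/a$ touches a convex function from above at $0$, and its second derivative there is nonnegative. Expanding this and letting $\epsilon'\to\epsilon(X)$, we get
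\begin{equation}\label{oneD}
\ddot\psi\ge\frac{\dot\psi^2}{2\psi}+\Bigl(\epsilon(X)-\frac{b^2}6\Bigr)\psi\qquad\text{at }t=0 .
\end{equation}

If $\psi$ is instead an upper test function for $\cL$ at $X$, then $\psi\circ\Gamma$ has second derivative $\Hess\psi(\mu,\mu)+b\,d\psi(i\mu)$ at $0$. With $b=-3\,d\psi(i\mu)/\psi$, inequality \eqref{oneD} becomes
\[
\Hess\psi(\mu,\mu)\ge\frac{d\psi(\mu)^2+3\,d\psi(i\mu)^2}{2\psi}+\epsilon(X)\,\psi .
\]
This is \eqref{main}.

Suppose that $\cL^{1/2}$ were not strictly convex along some unit speed geodesic. Its difference with one of its chords would have an interior maximum. So an affine function $\lambda$ would touch $\cL^{1/2}$ from above, and $\psi=\lambda^2$ would violate \eqref{oneD} with $b=0$.

Finally, add the inequalities for $\mu$ and $i\mu$:
\begin{equation}\label{levi}
\Hess\psi(\mu,\mu)+\Hess\psi(i\mu,i\mu)\ge\frac2\psi\bigl(d\psi(\mu)^2+d\psi(i\mu)^2\bigr).
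\end{equation}
As the metric is K\"ahler, this says that $-1/\psi$ has nonnegative Levi form at $X$. Every upper test function for $-1/\cL$ has the form $-1/\psi$. So in a holomorphic chart the continuous function $-1/\cL$ is a viscosity subsolution, and hence subharmonic, for the Laplacian of every constant Hermitian metric. It is therefore plurisubharmonic. \qed

\section{The exponents are optimal for every domain}\label{sec:sharp}

The idea is that high powers of a Dehn twist make any $\cL$ satisfying \eqref{dominates} comparable to the length of a simple curve. Choose a simple closed curve $\gamma$ with positive intersection number with $\beta$. Fix $X_*\in\T$ and a smooth annulus $[0,1]\times\mathbb R/\mathbb Z$ about $\gamma$ in $X_*$. Let $D$ be the Dehn twist given by $(x,y)\mapsto(x,y+x)$ on the annulus and by the identity elsewhere. It acts on $\T$, by pullback of metrics, as a holomorphic isometry. Put
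\[
F(X)=\limsup_{n\to\infty}\frac{\cL(D^nX)}n .
\]
Then $F\circ D=F$.

\begin{lem}\label{lem:twist}
There is a constant $C$ such that $C^{-1}\ell_\gamma\le F\le C\ell_\gamma$ on $\T$.
\end{lem}

\begin{proof}
Fix $X$, and write $\ell=\ell_\gamma(X)$. Choose a Lipschitz map $h\colon X_*\to X$, homotopic to the identity, that equals $(x,y)\mapsto\gamma_X(y)$ on the annulus. Here $\gamma_X$ is the closed geodesic, parametrized at speed $\ell$. The map $h\circ D^n$ equals $\gamma_X(y+nx)$ on the annulus and $h$ elsewhere. For large $n$ its Lipschitz constant is at most $C_1n\ell$, with $C_1$ depending only on the annulus in $X_*$. By \eqref{lip}, $F(X)\le C_1\cL(X_*)\,\ell$.

For the lower bound, let $\gamma_-,\gamma_0,\gamma_+$ be three lifts of $\gamma$ crossed consecutively by an axis of $\beta$. The orthogonal projections of $\gamma_\pm$ to $\gamma_0$ are bounded intervals. The surface $D^nX$ is obtained from $X$ by a twist of length $n\ell$ along $\gamma$, which displaces one interval by $n\ell$ relative to the other. Projection does not increase distances, so in the cover of $D^nX$ the distance from $\gamma_-$ to $\gamma_+$ is at least $n\ell-O_X(1)$. Each period of the axis crosses a lift of $\gamma$, so this distance is at most $2\ell_\beta(D^nX)$. By \eqref{dominates}, $F(X)\ge c_0\ell/2$.
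\end{proof}

We use two known facts about the pinching of $\gamma$.
\begin{enumerate}
\item Along a geodesic $X_t\in\T$, $0<t\le t_1$, issuing from the stratum $\{\ell_\gamma=0\}$ of the Weil--Petersson completion, $\ell_\gamma(X_t)^{1/2}/t$ has a finite positive limit as $t\to0$ \cite[\S1.3 and \S4]{Wlp08}.
\item Plumbing gives a holomorphic map $\tau\mapsto X_\tau$ from a punctured disk to $\T/\langle D\rangle$, with $\ell_\gamma(X_\tau)\sim2\pi^2/\log(1/|\tau|)$ as $\tau\to0$ \cite{Wlp90}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The two ``if'' statements follow from Theorem~\ref{thm:convex} by composing with increasing convex functions.

Suppose that $\cL^c$ is convex. Then so is each $(\cL\circ D^n/n)^c$, and so is their upper limit $F^c$. By Lemma~\ref{lem:twist} and (1), $F(X_t)^c\asymp t^{2c}$. A convex function of $t$ that tends to $0$ at $t=0$ is bounded above by a multiple of $t$. Hence $c\ge\frac12$.

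Suppose that $-\cL^{-c}$ is plurisubharmonic. Then $-F^{-c}$ is an upper limit of negative plurisubharmonic functions, so its upper semicontinuous regularization $\phi$ is plurisubharmonic. It is $D$-invariant, and $\phi\asymp-\ell_\gamma^{-c}$ by Lemma~\ref{lem:twist}. The mean of $\phi(X_\tau)$ over the circle $|\tau|=e^{-s}$ is a convex function of $s$, and by (2) it is comparable to $-s^c$ for large $s$. A convex function lies above an affine one, so $c\le1$.

Lastly, suppose that \eqref{main} held with $3$ replaced by some $k>3$, even without its last term. Then \eqref{levi} would hold with $2$ replaced by $(1+k)/2$. This would make $-\cL^{-c}$ plurisubharmonic for $c=(k-1)/2>1$, which we have just excluded.
\end{proof}

\section{Surfaces with cusps}\label{sec:cusps}

The constants in \eqref{interp} do not depend on the surfaces, so that inequality survives degeneration. We use the following properties of the Weil--Petersson completion $\overline\T$ \cite{Mas,Wlp03,Yam04,Wlp08}. It is a CAT(0) space, in which $\T$ is convex. Each stratum is convex, and is isometric to the product of the Teichm\"uller spaces of the parts of the noded surface. Convergence to a point of a stratum implies convergence, up to conjugacy, of the holonomy restricted to each part.

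\begin{cor}
Let $\Sigma$ be a punctured surface of finite type and negative Euler characteristic. Theorem~\ref{thm:interp} holds for Weil--Petersson geodesics in the Teichm\"uller space of complete finite area hyperbolic metrics on $\Sigma$. Consequently $\cL^{1/2}$ is convex for every generalized length on that space.
\end{cor}

\begin{proof}
Let $S$ be the double of the compact surface with interior $\Sigma$. Fix a cusped structure on the other half. A geodesic $\Gamma\colon[0,1]\to\T(\Sigma)$ is then a geodesic in a stratum of $\overline\T(S)$. Approximate its endpoints by points of $\T(S)$, and let $\Gamma^k$ be the geodesics joining them. By the CAT(0) property, $\Gamma^k(t)\to\Gamma(t)$.

For $j=0,t,1$, identify the universal cover of $\Gamma^k(j)$ with $\mathbb H^2$ in such a way that the holonomies $\sigma_j^k$ of $\pi_1(\Sigma)$ converge to the holonomy $\sigma_j$ of $\Gamma(j)$. Theorem~\ref{thm:interp} gives uniformly Lipschitz equivariant maps $I^k\colon\mathbb H^2\times\mathbb H^2\to\mathbb H^2$. Fix $o\in\mathbb H^2$. By \eqref{interp}, for each $\beta\in\pi_1(\Sigma)$ the displacement of $I^k(o,o)$ under $\sigma_t^k(\beta)$ is bounded in $k$. Apply this to two hyperbolic elements of $\sigma_t(\pi_1\Sigma)$ with no common fixed point. Then $I^k(o,o)$ stays within bounded distance of two axes that converge to axes with distinct endpoints, and so it stays in a compact set.

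By the Arzel\`a--Ascoli theorem, a subsequence of $I^k$ converges to a $\pi_1(\Sigma)$-equivariant map $I$ satisfying \eqref{interp}. Composing $I$ with a pair of equivariant maps and using \eqref{axiom}, we get
\[
\cL(\Gamma(t))\le\frac{(1-t)^2}{1-\theta}\,\cL(\Gamma(0))+\frac{t^2}\theta\,\cL(\Gamma(1)).
\]
The infimum of the right side over $\theta$ is $\bigl((1-t)\cL(\Gamma(0))^{1/2}+t\,\cL(\Gamma(1))^{1/2}\bigr)^2$.
\end{proof}

\end{document}
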